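# On simultaneous rational approximation to successive powers: a smaller upper bound for the Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_n(\xi)$ be the exponent of simultaneous rational approximation to $\xi,\ldots,\xi^n$. Badziahin and Bugeaud gave lower and upper bounds for the Hausdorff dimension of the set where $\lambda_n\ge\lambda$, and these agree for $\lambda\ge (n+4)/(3n)$. We lower their upper bound by an explicit amount for every $n\ge3$ and every $\lambda$ with $1/\lfloor (n+1)/2\rfloor<\lambda<(n+4)/(3n)$. For the monomials of degree at most $n$ in $d$ variables, we prove that the dimension equals $(d+1)/(n(1+\lambda))$ for all large $n$ if, and only if, $\lambda>d/(4d^2-1)$.

## 1. Introduction

Two families of exponents measure the Diophantine properties of the powers of a real number. The first goes back to Mahler, and the second to Bugeaud and Laurent [6]. The height $H(P)$ of a polynomial $P$ is the largest modulus of its coefficients.

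**Definition 1.1.** For a real number $\xi$, let $w_n(\xi)$ be the supremum of the $w$ such that $0<|P(\xi)|\le H(P)^{-w}$ for infinitely many integer polynomials $P$ of degree at most $n$. Let $\lambda_n(\xi)$ be the supremum of the $\lambda$ such that $\max_{1\le i\le n}\|q\xi^i\|\le q^{-\lambda}$ for infinitely many positive integers $q$.

The metric theory of $w_n$ was settled by Bernik [5]:
$$\dim\{\xi: w_n(\xi)\ge w\}=\frac{n+1}{w+1},\qquad w\ge n. \tag{1.1}$$
That of $\lambda_n$ is far from complete.

**Problem 1.2.** For $\lambda\ge 1/n$, determine $D_n(\lambda)=\dim\{\xi\in\mathbf R:\lambda_n(\xi)\ge\lambda\}$.

The answer is classical for $n=1$. It follows from [4, 14, 17] for $n=2$, and it was completed by Badziahin and Shulga [3] for $n=3$. For general $n$, Badziahin [1] computed $D_n(\lambda)$ for $\lambda\le 2/(2n-1)$ and bounded it from above for $\lambda\le 2/n$. For larger $\lambda$, the main result is due to Badziahin and Bugeaud [2]. For a positive integer $h$ with $(h-1)\lambda<1$, set
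$$W_h=\frac{(n-2h+2)(1+\lambda)}{1-(h-1)\lambda}.$$

**Theorem BB.** *For $\lambda\ge1/n$ and $1\le k\le n$, we have*
$$D_n(\lambda)\ge\frac{(k+1)(1-(k-1)\lambda)}{(n-k+1)(1+\lambda)}. \tag{1.2}$$
*For $\lambda>1/\lfloor (n+1)/2\rfloor$, we have*
$$D_n(\lambda)\le\max_{1\le h<1+1/\lambda}\frac{h+1}{W_h}. \tag{1.3}$$

The 2019 preprint of [2] has a ceiling in the hypothesis of (1.3). For even $n$, its proof requires the floor, which is also how the result is quoted in [1].

For $\lambda\ge(n+4)/(3n)$, the two bounds give $D_n(\lambda)=2/(n(1+\lambda))$. For $n\ge4$ and $\lambda>2/n$, we know of no published improvement of (1.3). The sharp count of all rational points near the curve [9] contains a term linear in the denominator, so the natural covering gives nothing below $1/(1+\lambda)$.

The gap in Theorem BB arises as follows. A good approximation $(q,p_1,\ldots,p_n)$ satisfies a linear recurrence of some order $h$, whose characteristic polynomial $P$ is small at $\xi$. Put $Z=q^{1-(h-1)\lambda}$. Roughly speaking, Minkowski's theorem produces such an approximation from $P$ when $H(P)^{n-h+1}\le Z$, and this leads to (1.2). Conversely, the approximation can exist only if $H(P)^{n-2h+2}\ll Z$. The bound (1.3) allows every polynomial of this larger height to occur. We show that very few of them do.

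Below, $\|\cdot\|$ is the distance to the nearest integer and $\dim$ is the Hausdorff dimension. Unless stated otherwise, implied constants may depend on $n$, $\lambda$ and other fixed parameters, but not on heights or denominators.

## 2. Main results

Our first result says that (1.3) is never attained to the left of $(n+4)/(3n)$.

**Theorem 2.1.** *Let $n\ge3$ and $1/\lfloor (n+1)/2\rfloor<\lambda<(n+4)/(3n)$. Then inequality (1.3) is strict.*

In this range $3/W_2>2/W_1$, so Theorem 2.1 follows from the next statement.

**Theorem 2.2.** *Let $n\ge3$ and $\lambda>1/\lfloor (n+1)/2\rfloor$. Then*
$$D_n(\lambda)\le\max\left\{\frac2{n(1+\lambda)},\ \max_{2\le h<1+1/\lambda}\left(\frac{h+1}{W_h}-\frac1{500\,h\,W_h^3}\right)\right\}.$$

The proof treats all the degrees $h\ge2$ at once. This matters for $\lambda\le1/5$, where the maximum in (1.3) comes from some $h\ge3$.

Theorem 2.2 does not solve Problem 1.2. For fixed $\lambda<1/3$ and large $n$, the gap in Theorem BB has order $n^{-2}$, while our gain has order $n^{-3}$. We expect that (1.2), with the best $k$, is then an equality, but we have not been able to prove it.

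Our last result extends the exact formula of [2] to several variables, with the optimal threshold. For $\boldsymbol\xi\in\mathbf R^d$, define $\lambda_n(\boldsymbol\xi)$ as in Definition 1.1, using all the monomials of degree at most $n$ in $\xi_1,\ldots,\xi_d$. Let $D_{n,d}(\lambda)$ be the dimension of the set where $\lambda_n(\boldsymbol\xi)\ge\lambda$.

**Theorem 2.3.** *Fix $d\ge1$ and $\lambda>0$. As $n\to\infty$,*
$$D_{n,d}(\lambda)=\frac{\max\{d+1,\ \max_{h\ge1}(h+1)(1-(h-1)\lambda)\}}{n(1+\lambda)}+O(n^{-2}).$$
*Moreover, the equality*
$$D_{n,d}(\lambda)=\frac{d+1}{n(1+\lambda)}$$
*holds for all large $n$ if $\lambda>d/(4d^2-1)$, and fails for all large $n$ otherwise.*

For $d=1$, this is the threshold $1/3$ of [2]. For approximation on varieties with large exponents, see Schleischitz [15].

Section 3 refines the upper bound in (1.1) for polynomials with a small derivative. Section 4 proves Theorem 2.2. As in [2], it starts from a theorem of Davenport and Schmidt [7]. The new step is an auxiliary polynomial in the style of Thue. Related constructions were used by Huxley [11] for rational points near curves, and by Reuss [13] and Diao [8] for small solutions of Pell's equation. Section 5 proves Theorem 2.3 by combining the approach of [2] with known counts of algebraic points.

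## 3. Polynomials with a small derivative

For $\gamma=0$, the next proposition is the upper bound in (1.1). Its proof follows rational subspaces along nested intervals, an idea reminiscent of Kleinbock and Margulis [12].

**Proposition 3.1.** *Let $h\ge1$, $W\ge2$ and $0\le\gamma\le1/h$. The set of $\xi\in[0,1)$ such that*
$$|P(\xi)|\ll H(P)^{1-W},\qquad |P'(\xi)|\ll H(P)^{1-\gamma} \tag{3.1}$$
*for infinitely many integer polynomials $P$ of degree at most $h$ has dimension at most $(h+1-\gamma)/W$.*

*Proof.* We may fix the constants in (3.1). Fix also an integer $R\ge2$. The intervals $[jR^{-k},(j+1)R^{-k})$ in $[0,1)$ are said to have generation $k$. We write $|f|_J=\sup_J|f|$.

Let $H$ be a large power of $2$ and $K=\lceil W\log_RH\rceil$. Consider the $\xi$ for which (3.1) has a solution with $H/2<H(P)\le H$, and choose one such solution $P_\xi$. To its $i$-th root $\zeta_i$, attach the largest integer $k_i\in[0,K]$ with $|\xi-\zeta_i|\le R^{-k_i}$. Put $k_i=0$ if there is no such integer or if $i>\deg P_\xi$. There are $O((\log H)^h)$ possible tuples $(k_1,\ldots,k_h)$. Fix one, and let $X$ be the corresponding set of $\xi$.

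If $\xi\in X$ lies in an interval $J$ of generation $k\le K$, factoring $P_\xi$ gives
$$|P_\xi|_J\asymp A_k:=H\,R^{-\sum_i\min(k,k_i)}.$$
Put $j_0=\lfloor\gamma\log_RH\rfloor$. From (3.1), Taylor's formula and $h\gamma\le1$, we get
$$\sum_ik_i\ge W\log_RH-O(1),\qquad 1\le A_{j_0}\ll H^{1-2\gamma}. \tag{3.2}$$

For $J$ meeting $X$, let $V_J$ be the real span of the $P_\xi$ with $\xi\in X\cap J$, and let $f_J$ be one of these polynomials. Let $\mathcal K_J$ be the set of $f\in V_J$ such that $H(f)\le H$ and $|f|_I\le CA_j$ whenever $I\supseteq J$ has generation $j$. The constant $C$ is chosen so that $\mathcal K_J$ contains all these $P_\xi$. Let $M_J$ be the number of integer polynomials in $\mathcal K_J$. This symmetric convex body contains a spanning set of lattice points, so
$$M_J\asymp \operatorname{vol}(\mathcal K_J)/\det(V_J\cap\mathbf Z[x]). \tag{3.3}$$
Both $\mathcal K_J$ and $M_J$ decrease with $J$.

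If $J$ has generation $j_0$ and $f\in\mathcal K_J$, then $|f'|_J\ll A_{j_0}R^{j_0}\ll H^{1-\gamma}$. Choosing the coefficients of $f$ from the top down, we find
$$M_J\ll H^{h-1}\cdot H^{1-\gamma}\cdot A_{j_0}. \tag{3.4}$$

Let $J_0\supset\cdots\supset J_K$ be the intervals containing a given $\xi\in X$. Call the step $k$ *free* if $J_{k+1}$ is at distance at least $R^{-k-1}$ from every root of $f_{J_k}$. In that case $|f_{J_k}(\xi)|\gg A_k$. On the other hand, $|f(\xi)|\ll A_{k'}$ for all $f\in\mathcal K_{J_{k'}}$. Hence, if the step $k$ is free, $k'>k$ and $V_{J_{k'}}=V_{J_k}$, then (3.3) gives
$$M_{J_{k'}}\ll M_{J_k}A_{k'}/A_k. \tag{3.5}$$

Cut $j_0,\ldots,K$ into at most $h+1$ runs on which $V_{J_k}$ is constant. In each run, apply (3.5) from the first free step to the end of the run. At most $h$ steps join two runs, and $1\le A_k/A_{k+1}\le R^h$ for every $k$. Using (3.4), we obtain
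$$\prod_{k\text{ free}}\frac{A_k}{A_{k+1}}\ll\frac{A_0}{A_{j_0}}M_{J_{j_0}}\ll H^{h+1-\gamma}.$$
If $N(k)$ is the number of free steps before $k$, this reads
$$\sum_iN(k_i)\le(h+1-\gamma)\log_RH+O(1).$$

Let $s>(h+1-\gamma)/W$. By (3.2), there is a fixed $\varepsilon>0$ such that $N(k_i)\le sk_i-\varepsilon\log_RH$ for some $i$. A step which is not free can be made in at most $3h$ ways. So at most $(6h)^{k_i}R^{sk_i}H^{-\varepsilon}$ intervals of generation $k_i$ satisfy this inequality. With $s'=s+\log_R(6h)$, the $s'$-th powers of their lengths sum to at most $H^{-\varepsilon}$.

The sum over $i$, over the tuples and over $H$ converges. Thus the dimension is at most $s'$. Let $R$ tend to infinity and $s$ tend to $(h+1-\gamma)/W$. ∎

## 4. Upper bound

Assume that $\lambda>1/\lfloor(n+1)/2\rfloor$ and that $\xi$ lies in a bounded set. To an integer vector $\mathbf p=(p_0,\ldots,p_n)$ with $p_0=q>0$, attach the linear form $L$ on polynomials given by $L(x^i)=p_i$. The inequalities $|q\xi^i-p_i|\ll q^{-\lambda}$ say that
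$$L(f)=qf(\xi)+O(q^{-\lambda}H(f))\qquad(f\in\mathbf C[x],\ \deg f\le n). \tag{4.1}$$
Subtracting multiples of the first row shows that the $k\times k$ minors of the Hankel matrix $(p_{i+j})$ are
$$O(q^{1-(k-1)\lambda}). \tag{4.2}$$
The following lemma is contained in [2, Section 4].

**Lemma 4.1.** *If (4.1) holds with $q$ large, then there are an integer $h$, with $1\le h\le (n+1)/2$ and $(h-1)\lambda\le1$, and a primitive integer polynomial $P$ of degree at most $h$ such that*
$$L(x^iP)=0\qquad(0\le i\le n-h), \tag{4.3}$$
$$H(P)^{n-2h+2}\ll q^{1-(h-1)\lambda},\qquad |P(\xi)|\ll H(P)q^{-1-\lambda}.$$

*Proof.* Take the least $h$ for which the rows of $(p_{i+j})_{i\le h,\,j\le n-h}$ are dependent, and let $P$ express the dependence. The bounds for $h$ follow from (4.2). By Theorem 3 of [7], $H(P)^{n-2h+2}$ is at most a constant times the largest $h\times h$ minor of the preceding matrix, which has rank $h$. Now use (4.2), and apply (4.1) to $P$. ∎

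Fix $h\ge2$ with $(h-1)\lambda<1$, and set
$$\ell=n-2h+2\ge1,\qquad W=W_h,\qquad\gamma=\frac1{500hW^2}.$$
Since $\lambda>2/(n+1)$, we have
$$W>\ell,\qquad W>\frac{\ell(n+3)}{\ell+1}\ge h+1\ge3.$$
Let $H$ and $Q$ be large numbers with
$$H^W\ll Q^{1+\lambda}\le H^{W(1+\gamma)}. \tag{4.4}$$
Call an integer polynomial $P$ *exceptional* if both of the following hold:

- It is irreducible of degree $h$, with height at most $H$ and leading coefficient at least $H^{1-2\gamma}$ in modulus.
- There are $\xi\in[0,1)$ and $\mathbf p$, with $Q\le q<2Q$, satisfying (4.1), (4.3) and $|P'(\xi)|\ge H^{1-\gamma}$.

**Proposition 4.2.** *There are $O(H^{h+1-6\gamma})$ exceptional polynomials.*

*Proof.* Put
$$T=H^{30\gamma},\quad\delta=Q^{-\lambda},\quad\eta=Q^{-1-\lambda},\quad Z=Q\delta^{h-1}\le H^{\ell(1+\gamma)}.$$
The exceptional polynomials lie in $O(H^{h+1}/T)$ families
$$P_t=A-t,\qquad t\in\mathbf Z,\quad 0\le t<T,$$
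where $A\in\mathbf Z[x]$ has degree $h$, height $O(H)$ and leading coefficient $a$ with $H^{1-2\gamma}\le|a|\le H$. It suffices to show that each family has $O(T^{4/5})$ exceptional members.

For an exceptional $P_t$, choose $\xi_t$, $\mathbf p_t$ and $L_t$ as in the definition. By (4.3), $L_t$ extends to a linear form on $\mathbf C[x]$ vanishing on the multiples of $P_t$. By (4.1), $|P_t(\xi_t)|\ll H\eta$.

*Step 1: fixing a root.* On a complex disc with centre $\xi_t$ and radius $\asymp H^{-\gamma}$, we have
$$|A(x)-A(x')|\ge\tfrac12H^{1-\gamma}|x-x'|. \tag{4.5}$$
The image of this disc under $A$ contains the disc $|z|\le H^{3/4}$. On the latter, $A$ therefore has a holomorphic inverse $\varphi$, real on the real axis, with $|\varphi|\le2$ and
$$|\xi_t-\varphi(t)|\ll\eta H^\gamma. \tag{4.6}$$
The other roots of $P_t$ are at distance $\gg H^{-\gamma}$ from $\xi_t$. There are at most $h$ possible branches $\varphi$. Fix one, and let $\mathcal T$ be the corresponding set of $t$.

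*Step 2: an auxiliary polynomial.* We construct a non-zero $F\in\mathbf Z[x]$, of degree $O(1)$ and height $H^{O(1)}$, such that
$$L_t(x^jF)=0\qquad(0\le j\le h-2,\ t\in\mathcal T). \tag{4.7}$$

Let $b=\lceil7W^2\rceil$ and $K=\lfloor2W\rfloor$, so that $b+K\le8W^2$. Every real polynomial of degree less than $hb$ can be written uniquely as
$$F=\sum_{k<b}g_kA^k,\qquad\deg g_k<h.$$
We use the coefficients of the $g_k$ as coordinates.

Write each $D\in\{0,\ldots,hb-1\}$ as $D=i+hk$, with $k\ge0$ minimal subject to $i\le\ell+h$. Let $\Lambda$ be the lattice spanned by the resulting polynomials $x^iA^k$. This basis is triangular in our coordinates, with diagonal entries $a^{-\lfloor i/h\rfloor}$. For $D>\ell$, the index $i$ runs cyclically through $\ell+1,\ldots,\ell+h$, and the sum of $\lfloor i/h\rfloor$ over one cycle is $\ell+1$. There are at least $b-\ell$ complete cycles, whence
$$\det\Lambda\le|a|^{-(b-W)(\ell+1)}.$$

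Put $B=\delta^{-1}T^{-b-K}$, and consider the $F$ with $H(g_k)\le B$ for all $k$. By Cauchy's inequalities, the Taylor coefficients at $0$ of
$$F(\varphi(z))=\sum_{k<b}g_k(\varphi(z))z^k$$
are $O(B)$. For $|z|\le T$, the terms of degree at least $b+K$ contribute
$$\ll BT^b(TH^{-3/4})^K\ll BT^b\eta.$$
Require, in addition, that the first $b+K$ Taylor coefficients have modulus at most $B\eta$. This defines a symmetric convex body of volume $\gg B^{hb}\eta^{b+K}$. The ratio of this volume to $\det\Lambda$ is
$$\gg\left(\frac{|a|^{\ell+1}}{Z\,T^{h(b+K)}}\right)^b\eta^K|a|^{-W(\ell+1)}.$$
The quantity in parentheses is at least $H^{1-(3\ell+2)\gamma-0.48}\ge H^{1/2}$. The product of the last two factors is at least $H^{-3.4W^2}$. Thus the ratio tends to infinity, and Minkowski's theorem gives a non-zero $F\in\Lambda$ in the body.

Let $t\in\mathcal T$ and $0\le j\le h-2$. Since $A\equiv t$ modulo $P_t$, the polynomial $x^jF$ is congruent to an integer polynomial of degree at most $\ell+2h-2=n$. So $L_t(x^jF)$ is an integer.

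We also have $F\equiv g:=\sum_k t^kg_k$ modulo $P_t$. Here $H(g)\ll BT^b$ and
$$|g(\varphi(t))|=|F(\varphi(t))|\ll B\eta T^{b+K-1}.$$
By (4.6), the same bound holds for $|g(\xi_t)|$. As $\deg(x^jg)\le n$, (4.1) gives
$$|L_t(x^jF)|=|L_t(x^jg)|\ll B\delta T^{b+K-1}=T^{-1}.$$
This proves (4.7).

*Step 3: a parametrization of the vectors $\mathbf p_t$.* The field $\mathbf Q(z)[x]/(A-z)$ has degree $h$ over $\mathbf Q(z)$. Up to a scalar, exactly one non-zero linear form $U_z$ on it vanishes at $F,xF,\ldots,x^{h-2}F$. Normalize it so that
$$u_i(z)=U_z(x^i),\qquad0\le i\le n,$$
lie in $\mathbf Z[z]$ and have no common factor in that ring. By Cramer's rule and Gelfond's inequality, they have degree $O(1)$ and height $H^{O(1)}$. Let $e$ be the largest of their degrees. The leading coefficient of $A-z$ in $x$ is constant, so $z$ can be specialized to any complex number.

Remove from $\mathcal T$ the $O(1)$ values of $t$ for which $P_t$ divides $F$. For the others, (4.7) shows that $L_t$ and $U_t$ have the same kernel in the field $\mathbf Q[x]/(P_t)$. Hence $\mathbf p_t$ is a non-zero integer multiple of $(u_0(t),\ldots,u_n(t))/d_t$, where $d_t=\gcd_i u_i(t)$.

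Define a polynomial $G$ by
$$G(y)=U_{A(y)}\left(\frac{A(x)-A(y)}{x-y}\right).$$
When $A-z$ has simple roots, Lagrange interpolation gives
$$u_i(z)=\sum_{A(\alpha)=z}\frac{G(\alpha)\alpha^i}{A'(\alpha)}. \tag{4.8}$$
In particular $G\ne0$. Let $\nu=\deg G$. Letting $z\to\infty$ in (4.8), we get
$$he\le\nu+\ell+h-1. \tag{4.9}$$
By (4.8) and Vandermonde's formula,
$$\Delta(z):=\det(u_{i+j}(z))_{0\le i,j<h}=\pm a^{-h}\prod_{A(\alpha)=z}G(\alpha),$$
$$\det(u_{i+j+\ell}(z))_{0\le i,j<h}=\pm\Delta(z)\,(A(0)-z)^\ell/a^\ell.$$
The second determinant lies in $\mathbf Z[z]$, and $A(0)-z$ is primitive. By Gauss's lemma, $M=\Delta/a^\ell$ has integer coefficients. Its degree is $\nu$, and its roots are the $A(\zeta)$ with $G(\zeta)=0$.

Remove the $O(T^{3/4})$ values of $t$ within $T^{3/4}$ of a root of $M$. For the remaining $t$, (4.2) yields
$$T^{3\nu/4}\le|M(t)|\ll d_t^h\,Z/|a|^\ell\le d_t^h\,H^{3\ell\gamma}. \tag{4.10}$$
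If no value remains, we are done.

*Step 4: the degree $\nu$ is large.* Take a remaining $t$, and let $\alpha_1=\varphi(t),\alpha_2,\ldots,\alpha_h$ be the roots of $P_t$. Up to a common fact, the $G(\alpha_j)$ are the numbers
$$L_t\left(\frac{P_t}{x-\alpha_j}\right)=q\left.\frac{P_t}{x-\alpha_j}\right|_{x=\xi_t}+O(\delta H).$$
For $j=1$, this is $\gg QH^{1-\gamma}$ in modulus, by (4.5). For $j\ge2$, it is $\ll\delta H^{1+\gamma}$, by Step 1. Thus (4.4) gives
$$H^{(h-1)(W-2\gamma)}\ll\prod_{j=1}^h\left|\frac{G(\alpha_1)}{G(\alpha_j)}\right|=\prod_{G(\zeta)=0}\frac{|a|\,|\alpha_1-\zeta|^h}{|A(\zeta)-t|},$$
where the roots $\zeta$ are counted with multiplicity.

All the $\alpha_j$ are $O(H^{2\gamma})$. If $|\zeta|>2\max_j|\alpha_j|$, the corresponding factor on the right is $O(1)$. Otherwise it is $O(H^{1+2h\gamma})$, because $|A(\zeta)-t|\ge1$. For large $H$, it follows that
$$\nu\ge0.9\,(h-1)W.$$
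In particular $e\ge1$. Since $\ell+h-1\le\frac43(h-1)W$, inequality (4.9) gives $he\le5\nu/2$.

*Step 5: common factors.* If a remaining $t$ had $d_t\le T^{e/4}$, then (4.10) would give $T^{\nu/8}\ll H^{3\ell\gamma}$. This is impossible, as $T^{\nu/8}\ge H^{3.3W\gamma}$. So it remains to count the $t$ with $d_t>T^{e/4}$.

By a Bézout identity for the $u_i$, all the $d_t$ divide one positive integer of size $H^{O(1)}$. They therefore take $O(H^\varepsilon)$ values, for any $\varepsilon>0$. Fix such a value $d>T^{e/4}$, and a prime power $p^k$ exactly dividing $d$.

Some $u_i$ is non-zero modulo $p$. Its zeros modulo $p^k$ lie in at most $e$ classes modulo $p^{\lceil k/e\rceil}$. Indeed, interpolating at $e+1$ zeros in distinct classes would show that all its coefficients have valuation at least $k-e(\lceil k/e\rceil-1)>0$.

By the Chinese remainder theorem, the $t$ with $d_t=d$ lie in $O(H^\varepsilon)$ classes to a modulus at least $d^{1/e}>T^{1/4}$. Hence $O(H^{2\varepsilon}T^{3/4})$ values of $t$ remain. For small $\varepsilon$, this is $O(T^{4/5})$. ∎

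*Proof of Theorem 2.2.* The asserted bound is continuous in $\lambda$, and $\lambda_n$ is invariant under integer translation. So it suffices to consider the transcendental $\xi\in[0,1)$ with $\max_i\|q\xi^i\|\le q^{-\lambda}$ for infinitely many $q$.

Some $h$ occurs infinitely often in Lemma 4.1. As $\xi$ is transcendental, the heights of the corresponding $P$ tend to infinity. Hence $(h-1)\lambda<1$ and, with $W=W_h$,
$$q^{1+\lambda}\gg H(P)^W,\qquad|P(\xi)|\ll H(P)^{1-W}.$$
By (1.1), the case $h=1$ contributes at most $2/W_1=2/(n(1+\lambda))$.

Let $h\ge2$. Choose powers of two $H$ and $Q$ with $H/2<H(P)\le H$ and $Q\le q<2Q$. One of the following cases occurs infinitely often.

1. *$P$ is reducible or has degree less than $h$.* Gelfond's inequality gives $w_{h-1}(\xi)\ge W-1$. These $\xi$ form a set of dimension at most $h/W$.

2. *$Q^{1+\lambda}>H^{W(1+\gamma)}$.* Then $w_h(\xi)\ge W(1+\gamma)-1$, and the dimension is at most $(h+1)/(W(1+\gamma))$.

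3. *$|P'(\xi)|<H^{1-\gamma}$.* By Proposition 3.1, the dimension is at most $(h+1-\gamma)/W$.

4. *None of the above holds.* Then (4.4) is satisfied, and $P$ is exceptional unless its leading coefficient has modulus less than $H^{1-2\gamma}$. Apply Proposition 4.2 to the $O(\log H)$ values of $Q$. This leaves $O(H^{h+1-2\gamma})$ possibilities for $P$. Moreover, $\xi$ is within $h|P(\xi)/P'(\xi)|\ll H^{\gamma-W}$ of a root of $P$. So the dimension is at most $(h+1-2\gamma)/(W-\gamma)$.

Since $W>h+1$, each of the four bounds is at most $(h+1-\gamma)/W$. ∎

## 5. Monomials in several variables

For an algebraic point $\boldsymbol\alpha$ of degree $e$ in affine $d$-space, let $\mathcal H(\boldsymbol\alpha)$ be the $e$-th power of its absolute Weil height. The next count is elementary for $e=1$. It is due to Schmidt [16] for $e=2$ and to Gao [10] for $e\ge3$; see the introduction of [18].

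**Theorem GS.** *For every $\varepsilon>0$, there are $O(Y^{\max(d,e)+1+\varepsilon})$ points of degree $e$ with $\mathcal H(\boldsymbol\alpha)\le Y$.*

*Proof of Theorem 2.3.* If $|\boldsymbol\xi-\mathbf c/b|<b^{-n(1+\lambda)}$ for infinitely many rational points $\mathbf c/b$, then the choice $q=b^n$ shows that $\lambda_n(\boldsymbol\xi)\ge\lambda$. Jarník's theorem and the points $(\xi,0,\ldots,0)$ give, for large $n$,
$$D_{n,d}(\lambda)\ge\max\left\{\frac{d+1}{n(1+\lambda)},\ D_n(\lambda)\right\}. \tag{5.1}$$
Together with (1.2), this is the lower bound in the asymptotic formula. If $\lambda\le d/(4d^2-1)$, then (1.2) with $k=2d$ gives
$$D_{n,d}(\lambda)\ge\frac{d+1}{(n-2d+1)(1+\lambda)},$$
so the exact formula fails.

We turn to the upper bounds. The $O$-constants below depend only on $d$ and, locally uniformly, on $\lambda$. The constants in $\ll$ may depend on $n$, and $q$ is large in terms of $n$. By continuity, we need only treat the $\boldsymbol\xi$ in a bounded set whose monomials are approximated with exponent $\lambda$ by infinitely many $q$.

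For $1\le j\le n$, let $\mathbf a_j=(1,j,\ldots,j^{d-1})$. Any $d$ of these vectors are independent. Apply Lemma 4.1 to $\mathbf a_j\cdot\boldsymbol\xi$. It gives $h_j\le1+1/\lambda$ and a polynomial $P_j$ of height $q^{O(1/n)}$. Let $\alpha_j$ be a root of $P_j$ nearest to $\mathbf a_j\cdot\boldsymbol\xi$, and let $\mu_j$ be its multiplicity. By Liouville's inequality, distinct roots of $P_j$ are at least $q^{-O(1/n)}$ apart. Hence
$$|\mathbf a_j\cdot\boldsymbol\xi-\alpha_j|\le q^{-(1+\lambda)/\mu_j+O(1/n)}.$$

The pair $(h_j,\mu_j)$ takes a constant value $(h,\mu)$ on a set $\mathcal J$ of at least $n/(1+1/\lambda)^2$ indices. Define $\boldsymbol\alpha$ by imposing $\mathbf a_j\cdot\boldsymbol\alpha=\alpha_j$ for $d$ of them. Then
$$|\boldsymbol\xi-\boldsymbol\alpha|\le q^{-(1+\lambda)/\mu+O(1/n)}. \tag{5.2}$$
For any $j\in\mathcal J$, the number $\alpha_j-\mathbf a_j\cdot\boldsymbol\alpha$ satisfies a bound of the same form. It has degree $O(1)$ and height $q^{O(1/n)}$. For large $n$, Liouville's inequality forces it to vanish.

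Let $e=O(1)$ be the degree of $\mathbf Q(\boldsymbol\alpha)$. Two distinct embeddings of this field agree on $\mathbf a_j\cdot\boldsymbol\alpha$ for at most $d-1$ indices. After removing $O(1)$ elements of $\mathcal J$, every $\alpha_j$ generates the field. Therefore $e\le h$ and $\mathcal H(\alpha_j)^\mu\ll H(P_j)$.

Any $d$ of the $\alpha_j$ determine $\boldsymbol\alpha$ through one of finitely many rational matrices. So, at each place $v$, the inequality
$$\max(1,|\boldsymbol\alpha|_v)\le c_v\max(1,|\alpha_j|_v)$$
holds for all but $d-1$ indices in $\mathcal J$, with $c_v\ge1$ and $\prod_vc_v\ll1$. It follows that $\mathcal H(\boldsymbol\alpha)^{|\mathcal J|-d+1}\ll\prod_{j\in\mathcal J}\mathcal H(\alpha_j)$. By Lemma 4.1,
$$\mathcal H(\boldsymbol\alpha)^\mu\le q^{(1-(h-1)\lambda)/n+O(1/n^2)}. \tag{5.3}$$

Count these points with Theorem GS for $q$ in dyadic ranges, and cover by the balls (5.2). The $\boldsymbol\xi$ for which a given $h$ occurs infinitely often form a set of dimension at most
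$$\frac{(\max(d,h)+1)(1-(h-1)\lambda)}{n(1+\lambda)}+O(n^{-2}). \tag{5.4}$$
This proves the asymptotic formula.

For $h=1$, the error term can be removed. By (4.3), $q\alpha_j^n$ is then an integer, and $|\mathbf a_j\cdot\boldsymbol\xi-\alpha_j|\ll q^{-1-\lambda}$. So the $n$-th power of the common denominator of the rational numbers $\alpha_j$ divides $q$. Thus $\boldsymbol\alpha$ has denominator $\ll q^{1/n}$ and $|\boldsymbol\xi-\boldsymbol\alpha|\ll q^{-1-\lambda}$. This case contributes at most $(d+1)/(n(1+\lambda))$.

Finally, every integer $h$ satisfies
$$d(h^2-1)-(4d^2-1)(h-d)=d(h-2d)^2+(h-2d)\ge0.$$
If $\lambda>d/(4d^2-1)$ and $h\ge2$, we deduce that $\lambda(h^2-1)>h-d$. The numerator in (5.4) is then less than $d+1$. For large $n$, the case $h=1$ therefore dominates, and (5.1) gives the exact formula. ∎

## References

[1] D. Badziahin, *Simultaneous Diophantine approximation to points on the Veronese curve*, Adv. Math. 468 (2025), 110213.

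[2] D. Badziahin and Y. Bugeaud, *On simultaneous rational approximation to a real number and its integral powers, II*, New York J. Math. 26 (2020); arXiv:1906.05508.

[3] D. Badziahin and N. Shulga, *Simultaneous Diophantine approximation on the three-dimensional Veronese curve: the complete Hausdorff dimension story*, arXiv:2608.25335.

[4] V. Beresnevich, D. Dickinson and S. Velani, *Diophantine approximation on planar curves and the distribution of rational points*, Ann. of Math. 166 (2007), 367–426.

[5] V. I. Bernik, *Application of the Hausdorff dimension in the theory of Diophantine approximations*, Acta Arith. 42 (1983), 219–253.

[6] Y. Bugeaud and M. Laurent, *Exponents of Diophantine approximation and Sturmian continued fractions*, Ann. Inst. Fourier 55 (2005), 773–804.

[7] H. Davenport and W. M. Schmidt, *Approximation to real numbers by algebraic integers*, Acta Arith. 15 (1969), 393–416.

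[8] Y. Diao, *On the average of class numbers of indefinite binary quadratic forms*, arXiv:2610.28001.

[9] S. Gan, S. Guo and C. Oh, *Sharp rational points counting near nondegenerate curves in $\mathbf R^n$*, arXiv:2610.03231.

[10] X. Gao, *On Northcott's theorem*, Ph.D. thesis, University of Colorado, 1995.

[11] M. N. Huxley, *The rational points close to a curve*, Ann. Scuola Norm. Sup. Pisa 21 (1994), 357–375.

[12] D. Kleinbock and G. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998), 339–360.

[13] T. Reuss, *Pairs of $k$-free numbers, consecutive square-full numbers*, arXiv:1212.3150.

[14] J. Schleischitz, *On the spectrum of Diophantine approximation constants*, Mathematika 62 (2016), 79–100.

[15] J. Schleischitz, *Rational approximation to algebraic varieties and a new exponent of simultaneous approximation*, arXiv:1601.02813.

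[16] W. M. Schmidt, *Northcott's theorem on heights II. The quadratic case*, Acta Arith. 70 (1995), 343–375.

[17] R. C. Vaughan and S. Velani, *Diophantine approximation on planar curves: the convergence theory*, Invent. Math. 166 (2006), 103–124.

[18] M. Widmer, *Counting points of fixed degree and bounded height*, Acta Arith. 140 (2009), 145–168.
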